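\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\st}{st}

\title{Continuum exponents for incidences among flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let two vector fields on $\R^n$ generate a nilpotent Lie algebra that has polynomial flows and spans every tangent space. Huang, Stovall, and Tammen showed that $L$ of their integral curves have $O(L^{1+1/(2n-3)})$ incidences, and asked whether the exponents of the associated Radon-like transform govern this problem. We prove an incidence bound with those exponents, up to a factor $L^\eps$. In particular, there are $O(L^{1+1/(Q-1)+\eps})$ incidences, where $Q\ge 3n-5$ is the homogeneous dimension. This improves the exponent for every $n\ge4$. The new exponent is optimal, in all dimensions, for the moment curve and the restricted X-ray transform.
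\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout this article, $n\ge3$, and $X_1,X_2$ are vector fields on $\R^n$ with the following property.
\begin{itemize}
\item[(H)] They generate a nilpotent Lie algebra $\mathfrak g$, of step at most $N$, whose elements have polynomial flows and span the tangent space at each point.
\end{itemize}
An integral curve of $X_j$ will be called a \emph{$j$-curve}. Let $\cL_j$ be a set of $L_j$ such curves, and let $\cI$ be the set of points lying both on a curve of $\cL_1$ and on a curve of $\cL_2$. Huang, Stovall, and Tammen \cite[Theorem~1.2]{HST} proved that
\begin{equation}\label{E:HST}
\#\cI\lesssim L_1+L_2+(L_1L_2)^{\frac{n-1}{2n-3}}.
\end{equation}
For $n=3$ this contains the Szemer\'edi--Trotter theorem \cite{ST}. For larger $n$ it takes account only of the dimension, whereas the corresponding $L^p$ estimates depend on how long a bracket must be to reach each direction. In \cite[Section~2.1]{HST} they ask whether the $L^p$ exponents are valid in the discrete problem, possibly with a loss. These exponents come from the following data.

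\begin{definition}
For a word $w$ in the letters $1,2$, let $X_w=[X_{w_1},[X_{w_2},\dots]]$, and let $\deg w\in\mathbb Z^2$ count the occurrences of each letter. For an $n$-tuple $\mathbf w$ of words, let $\deg\mathbf w$ be the sum of their degrees and $\Delta_{\mathbf w}$ the determinant of the corresponding fields. Put
\[
\cD:=\{\deg\mathbf w:\Delta_{\mathbf w}\not\equiv0\},\qquad |b|:=b_1+b_2,\qquad Q:=\min_{b\in\cD}|b|.
\]
The \emph{Newton polygon} is the convex hull of $\cD+[0,\infty)^2$.
\end{definition}

\begin{theorem}[Incidences with continuum exponents]\label{T:main}
Assume \textup{(H)}. For every $\eps>0$,
\begin{equation}\label{E:main}
\#\cI\lesssim (L_1+L_2)^\eps\Bigl(L_1+L_2+\max_b L_1^{\frac{b_1}{|b|-1}}L_2^{\frac{b_2}{|b|-1}}\Bigr),
\end{equation}
where $b$ ranges over the vertices of the Newton polygon. In particular,
\begin{equation}\label{E:sym}
\#\cI\lesssim (L_1+L_2)^{1+\frac1{Q-1}+\eps}.
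\end{equation}
The implicit constants depend only on $X_1,X_2,\eps$.
\end{theorem}

Estimate \eqref{E:HST} corresponds to $b=(n-1,n-1)$, and every $b\in\cD$ has $b_1,b_2\ge n-1$. Moreover, a basis contains at most two brackets of length one and at most one of length two, so $Q\ge3n-5$. Thus \eqref{E:sym} improves the exponent $1+\frac1{2n-3}$ for all pairs obeying (H) in every dimension $n\ge4$.

When the Newton polygon has a single vertex, Theorem~\ref{T:main} answers the question of \cite{HST} affirmatively, with an $\eps$ loss. When it has several, the theorem gives the largest of the corresponding monomials. We do not prove that each is separately an upper bound.

We will deduce Theorem~\ref{T:main} from a lower bound for sets that are rich along both flows. Let $F(A_1,A_2)$ be the least size of a nonempty finite set $\Omega\subset\R^n$ such that, for $j=1,2$, each $j$-curve meeting $\Omega$ contains at least $A_j$ of its points.

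\begin{theorem}[Growth of rich sets]\label{T:growth}
Assume \textup{(H)}. For all $a\in(0,\infty)^2$,
\[
f(a):=\liminf_{\xi\to\infty}\log_\xi F(\xi^{a_1},\xi^{a_2})\ \ge\ \Phi(a):=\min_{b\in\cD}\,b\cdot a.
\]
\end{theorem}

Neither theorem assumes anything about the spacing of the points or curves.

\subsection*{Notation}
We write $s\lesssim t$ if $s\le Ct$ for a constant $C$, and $s\approx t$ if $s\lesssim t\lesssim s$. From Section~\ref{SS:dim} on we work with hyperreal numbers. There, constants and ``bounded'' quantities are bounded by standard reals, $s\ll t$ means that $s/t$ is infinitesimal, and $\st$ is the standard part. We put $j':=3-j$, and $|S|$ denotes Lebesgue measure.

\subsection*{Outline of paper}
Section~\ref{S:back} reviews related work, and Section~\ref{S:ex} gives applications and sharp examples. In Section~\ref{S:ext} we pass to a smallest possible rich set, and in Section~\ref{S:normal} we put three of the coordinates in a form resembling the Heisenberg group. Section~\ref{S:reg} shows that a rich set of polynomial size is regularly spaced: the logarithm of the number of points near a given point of a curve is a Lipschitz function of a suitably normalized scale. At almost every scale, the curves therefore carry sets of a definite dimension. In Section~\ref{S:balls} we use this to count the Carnot--Carath\'eodory balls meeting the set, and in Section~\ref{S:end} we add up the contributions of the scales.

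\section{Background and motivation}\label{S:back}

\subsection{Continuum estimates}
Let $\pi_j$ be a submersion whose fibers are the $j$-curves. Near a point where $\Delta_{\mathbf w}\neq0$, Tao and Wright \cite{TW} bounded the form $\int (g_1\circ\pi_1)(g_2\circ\pi_2)$ on $L^{p_1+\eps}\times L^{p_2+\eps}$, where $1/p_j=b_j/(|b|-1)$ and $b=\deg\mathbf w$. Endpoint estimates in the nilpotent setting are due to Christ, Dendrinos, Stovall, and Street \cite{CDSS}. These results rest on Christ's method of refinements \cite{Christ}, in which one follows the two flows alternately and estimates a Jacobian. As \cite{HST} observes, it is not evident how a finite set can detect the size of that Jacobian.

\subsection{Discrete estimates}
The proof of \eqref{E:HST} uses polynomial partitioning. For $n=4$ its exponent $\frac35$ agrees with that of Sharir, Solomon, and Zlydenko \cite{SSZ}, and is closely tied to the exponent $\frac32$ for tangencies of plane curves \cite{ESZ}. Chan and Zheng \cite{CZ} recently lowered $\frac32$ to $\frac{13}9+\eps$ in the related problem of cutting circles or parabolas into pseudosegments. Cushman, Demeter, and Wu \cite{CDW} proved a nearly optimal additive energy bound for arbitrary finite subsets of a convex plane curve, and Lewko \cite{Lewko} proved a Szemer\'edi--Trotter theorem in arbitrary fields. We know of no earlier bound attaining the continuum exponents for arbitrary finite configurations when $n\ge4$.

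\subsection{Sources of the method}
The iterated flows and two-parameter balls in Section~\ref{S:balls} come from \cite{Christ,TW,NSW}. We keep track of cardinalities with Hrushovski's coarse dimension \cite{Hr}, as in Bays and Breuillard \cite{BB}. Inequality \eqref{E:walk} is a version of the entropy increment for random walks \cite{KV}, and summing information over scales is in the spirit of \cite{HS}. The dyadic splitting in Lemma~\ref{L:sep} is a familiar device; compare \cite{BCSTT}.

\section{Examples and questions}\label{S:ex}

\subsection{Sharpness}
Suppose that $\dim\mathfrak g=n$, and that $\mathfrak g$ is graded by $\deg$ and has rational structure constants in a basis of brackets. Then $\cD$ consists of one point $b$. Use exponential coordinates $(y_w)$ for this basis, and let $\Omega$ be the set of integer points with $|y_w|\le A_1^{\deg_1w}A_2^{\deg_2w}$. Then $\#\Omega\approx A^b:=A_1^{b_1}A_2^{b_2}$. A $j$-curve meeting $\Omega$ contains $\gtrsim A_j$ integer points of a bounded dilate of this box. So there are $L_j\lesssim A^b/A_j$ such curves, and the main term of \eqref{E:main} is attained.

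If $\mathfrak g$ is graded only by word length, the same example with $A_1=A_2$ shows that the exponent in \eqref{E:sym} is optimal.

\subsection{Restricted X-ray transforms}
On $\R^{n-2}\times\R\times\R\ni(y,s,t)$, let $X_1=\partial_s$ and $X_2=\partial_t-s\gamma'(t)\cdot\nabla_y$, with $\gamma(t)=(t,\dots,t^{n-2})$. Here $\cD=\{(n-1,1+\binom{n-1}2)\}$. As in \cite[Section~3.4]{HST}, the problem projects to one about points and lines.

\begin{corollary}
The number of incidences between $P$ points of $\R^{n-1}$ and $L$ lines with directions of the form $(1,t,\dots,t^{n-2})$ is
\[
\lesssim (P+L)^\eps\bigl(P+L+P^{\frac{n^2-3n+4}{n(n-1)}}L^{\frac2n}\bigr).
\]
\end{corollary}

The exponents are optimal. For $n=4$, the main term is $P^{2/3}L^{1/2}$ in place of $(PL)^{3/5}$.

\subsection{The moment curve}
On $\R^d\times\R$, let $X_1=\partial_t$ and $X_2=\partial_t-\gamma'(t)\cdot\nabla_y$, with $\gamma(t)=(t,\dots,t^d)$. A basis of brackets consists of $X_1$, $X_2$, and one bracket of each length $2,\dots,d$. So $Q=1+d(d+1)/2$.

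\begin{corollary}
The number of incidences between $M$ points and $M$ translates of the moment curve in $\R^d$ is $\lesssim M^{1+\frac2{d(d+1)}+\eps}$.
\end{corollary}

The exponent is optimal. The one from \eqref{E:HST} is $1+\frac1{2d-1}$.

\subsection{Tangencies and joints}
Let $X_1=\partial_t+y_1\partial_{y_0}+\dots+y_k\partial_{y_{k-1}}$ and $X_2=\partial_{y_k}$. The $1$-curves are the polynomials of degree at most $k$, the $2$-curves are the $(k-1)$-jets, and $\cD=\{(1+\binom{k+1}2,k+1)\}$. Two polynomials share at most one such jet, so $M$ polynomials share at most $M^2$. Rearranging \eqref{E:main} gives the following.

\begin{corollary}\label{C:tang}
Given $M$ polynomials of degree at most $k$ and $r\ge M^\eps$, the number of $(k-1)$-jets shared by at least $r$ of them is
\[
\lesssim M^\eps\bigl(M^{1+\frac2{k(k+1)}}r^{-1-\frac2k}+Mr^{-1}\bigr).
\]
\end{corollary}

For $k=2$ the main term is $M^{4/3}r^{-2}$. By the correspondence in \cite[Section~3.2]{HST}, this is the sharp count of $r$-fold joints of horizontal lines in the Heisenberg group. The joints theorem \cite[Theorem~1.1]{HST} gives $M^{3/2}$ for all $r\ge2$.

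\subsection{What remains open}
Our proof needs polynomially many points on the curves of both families. This is why the linear terms in \eqref{E:main} also carry a loss, and why Corollary~\ref{C:tang} says nothing about bounded $r$. The constants are ineffective. Finally, the polygon of the moment curve has two vertices when $d\ge3$, and for unequal numbers of points and curves we obtain only the larger of the two conjectured bounds.

\section{Reduction to an extremal set}\label{S:ext}

\subsection{Pruning}
The function $f$ is nondecreasing in each variable and homogeneous of degree one. Hence it is either continuous or identically infinite on $(0,\infty)^2$.

Suppose a nonempty finite set $S$ meets at most $L_j$ of the $j$-curves, for $j=1,2$. Repeatedly delete the points of any $j$-curve that has fewer than $\#S/(3L_j)$ points left. Some points survive, so
\begin{equation}\label{E:prune}
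\#S\ge F\bigl(\#S/(3L_1),\ \#S/(3L_2)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:growth}]
By (H), a $1$-curve and a $2$-curve cannot share an arc, so they meet in $O(1)$ points. If \eqref{E:main} fails, there is therefore a sequence of counterexamples with $\xi:=L_1+L_2\to\infty$, along which $\log_\xi L_j\to l_j$ and $\log_\xi\#\cI\to h$. We have $a_j:=h-l_j\ge\eps$, and $(|b|-1)h>b\cdot l$ for every vertex $b$. On the other hand, \eqref{E:prune} gives $h\ge f(a)\ge b\cdot a$ for some vertex $b$, which says that $(|b|-1)h\le b\cdot l$.
\end{proof}

\subsection{Coarse dimension}\label{SS:dim}
We work in a nonprincipal ultrapower, indexed by $\mathbb N$, of the superstructure over $\R$, and fix an infinite number $\xi>0$. A \emph{base} is a countable set $C$ of internal parameters. For a hyperfinite set $S$ and an element $y$, let
\[
\delta(S):=\st\log_\xi\#S,\qquad \delta(y/C):=\inf\{\delta(S):y\in S,\ S\text{ definable over }C\}.
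\]
We call $y'$ a \emph{copy} of $y$ over $C$ if the two lie in the same $C$-definable sets. The quantity $\delta$ behaves like entropy, and we use the following standard facts (see \cite{Hr} and \cite[Section~2]{BB}). All dimensions that we meet will be finite.
\begin{itemize}
\item Copies over $C$ have the same dimension over $C$, and enlarging $C$ cannot increase dimension.
\item The chain rule $\delta(y,z/C)=\delta(y/C)+\delta(z/C,y)$ holds.
\item A nonempty $C$-definable hyperfinite set $S$ has an element $y$ with $\delta(y/C)=\delta(S)$.
\item If $C\subset C'$, then $y$ has a copy $y'$ over $C$ with $\delta(y'/C')=\delta(y/C)$. We call $y'$ \emph{independent} of $C'$ over $C$.
\end{itemize}
We suppress the current base from the notation. It always contains $\xi$ and the finitely many coefficients describing the fields and coordinates. We say that $z$ \emph{determines} $y$ if $\delta(y/z)=0$. To check this for a definable function $y=y(x)$, it suffices to show that, for an independent copy $x'$ of $x$ over $z$, the value $y(x')$ lies in a bounded-size set definable from $x$ and $z$. Semialgebraic sets may have hyperreal coefficients, but they always have bounded complexity.

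Let $\ell_j(y)$ be the $j$-curve through $y$. If the two numbers $\delta(y/\ell_j(y))$ are positive, then over any base,
\begin{equation}\label{E:any}
\delta(y)\ge f\bigl(\delta(y/\ell_1(y)),\,\delta(y/\ell_2(y))\bigr).
\end{equation}
Indeed, choose a definable $S\ni y$ that nearly attains $\delta(y)$ and whose sets of curves nearly attain $\delta(\ell_1(y))$ and $\delta(\ell_2(y))$, and apply \eqref{E:prune}.

\subsection{The extremal set}
We now begin the proof of Theorem~\ref{T:growth}, and may assume that $f(a)<\infty$. Take $\xi$ and $\Omega$ from a sequence realizing the limit inferior, and put $\Omega$ in the base. Choose $x\in\Omega$ with $\delta(x)=\delta(\Omega)=f(a)$, and write $\ell_j:=\ell_j(x)$.

Let $a_j^*:=\delta(\Omega\cap\ell_j)\ge a_j$. At most $\xi^{-\theta}\#\Omega$ of the $j$-curves contain $\xi^\theta$ points of $\Omega$. Hence $\delta(\ell_j)\le f(a)-a_j^*$, and so $\delta(x/\ell_j)=a_j^*$. By \eqref{E:any}, $f(a^*)=f(a)$. As $\Phi(a^*)\ge\Phi(a)$, we may replace $a$ by $a^*$. Thus
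\begin{equation}\label{E:standing}
\delta(x)\le f(a),\qquad \delta(x/\ell_j)=\delta(\Omega\cap\ell_j)=a_j>0\quad(j=1,2).
\end{equation}

Call a parameter \emph{free} if it is determined by $\ell_1$ and also by $\ell_2$. Adding a free parameter to the base preserves \eqref{E:standing}, and so does replacing $\Omega$ by a definable subset containing $x$. Unless otherwise stated, ``copy'' means a copy of $x$ over the current base.

\section{A normal form}\label{S:normal}

Let $G$ be the free nilpotent Lie group of step $N$ on two generators, also denoted $X_1,X_2$. The flows define a transitive right action of $G$ on $\R^n$, with connected stabilizers. Theorem~\ref{T:growth} is invariant under diffeomorphisms. So we may use coordinates $y_1,\dots,y_n$ given by a weak Malcev basis through a stabilizer \cite[Theorems~1.1.13 and 1.2.12]{CG}. In these, the action is polynomial and preserves Lebesgue measure, and $X_jy_k$ depends only on $y_1,\dots,y_{k-1}$.

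\begin{lemma}\label{L:generic}
No nonzero polynomial of bounded degree, definable over the base, vanishes at $x$.
\end{lemma}

\begin{proof}
If $q(x)=0$, then $q$ vanishes at the infinitely many copies on $\ell_j$, so $X_jq(x)=0$. By induction, all iterated derivatives of $q$ along $X_1,X_2$ vanish at $x$. So $q$ vanishes on the image of $x$ under every composition of flows, that is, everywhere.
\end{proof}

The fields descend to the $(y_1,y_2)$-plane, where (H) forces them to be generically independent. There is a rational function $\tau_j(y_1,y_2)$ with $X_j\tau_j=1$: take $y_1/X_jy_1$ if the constant $X_jy_1$ is nonzero, and $y_2/X_jy_2$ otherwise. Flowing along $X_j$ for time $-\tau_j$ yields two rational first integrals of $X_j$. One is a nonconstant function $u_{j'}(y_1,y_2)$. The other, $\zeta_j$, is $y_3$ minus a function of $(y_1,y_2)$.

Off an algebraic curve, the plane splits into finitely many open semialgebraic sheets on which $u=(u_1,u_2)$ is a diffeomorphism onto its image. On each sheet,
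\begin{equation}\label{E:Psi}
\zeta_2-\zeta_1=\Psi(u_1,u_2)
\end{equation}
with $\Psi$ semialgebraic and analytic. The derivative $\Psi_{12}:=\partial_1\partial_2\Psi$ cannot vanish on an open set. If it did, then locally $\Psi=\Psi_1(u_1)+\Psi_2(u_2)$, and $\zeta_2-\Psi_1(u_1)$ would be a nonconstant first integral of both fields. By Lemma~\ref{L:generic}, we may shrink $\Omega$ so that it lies over one sheet, on which the $\tau_j,u_j,\zeta_j$ are regular. Then $u_j$ is injective on the points of $\Omega$ on each $j$-curve, while $u_{j'}$ and $\zeta_j$ are constant there.

\begin{lemma}\label{L:sep}
\textup{(a)} If $g_1,g_2$ are definable functions and $g_1(u_1(x))\ne g_2(u_2(x))$, then some free parameter lies strictly between these two values.

\textup{(b)} If $S\ni u(x)$ is a semialgebraic set defined over the base, then there is an open rectangle with free endpoints that contains $u(x)$ and is contained in $S$.
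\end{lemma}

\begin{proof}
(a) List the values of $g_1\circ u_1$ and $g_2\circ u_2$ on $\Omega$ in increasing order, and number the gaps. Among the gaps between the two values at $x$, choose the one whose number is divisible by the highest power of $2$, and take its midpoint. Given either value, there are $O(\log\xi)$ possibilities for this gap. Since $\ell_{j'}$ determines $u_j(x)$, the midpoint is free.

(b) By cell decomposition and Lemma~\ref{L:generic}, we may assume that
\[
S=\{u:u_1\in I,\ \psi_-(u_1)<u_2<\psi_+(u_1)\},
\]
with $I$ open and $\psi_\pm$ continuous or infinite. By (a), there are free $c_\pm$ with $\psi_-(u_1)<c_-<u_2<c_+<\psi_+(u_1)$ at $x$. Take the product of a component of $\{\psi_-<c_-,\ \psi_+>c_+\}$ with $(c_-,c_+)$.
\end{proof}

We use the preparation theorem \cite{DS} in the following form. If $g(y,t)$ is semialgebraic and $t$ is a single variable, then the domain splits into finitely many semialgebraic sets, on each of which $|g|\approx k(y)|t-\psi(y)|^q$ with $k,\psi$ semialgebraic and $q$ rational.

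\begin{proposition}\label{P:normal}
After adding free parameters, shrinking $\Omega$, and making monotone semialgebraic changes of the variables $u_1$ and $u_2$, we may assume that $u(\Omega)$ lies in an open rectangle $\cR$, within the image of our sheet, on which $\Psi_{12}\approx1$.
\end{proposition}

\begin{proof}
On a semialgebraic set containing $u(x)$ we have $|\Psi_{12}|\approx k(u_1)|u_2-\psi(u_1)|^q$. Choose a free $c$ strictly between $u_2$ and $\psi(u_1)$ at $x$. On a smaller semialgebraic set containing $u(x)$, the quantity
\[
|u_2-\psi(u_1)|=|u_2-c|+|c-\psi(u_1)|
\]
is comparable to a fixed one of its two terms. By Lemma~\ref{L:sep}(b), there is thus a rectangle $\cR\ni u(x)$ on which $|\Psi_{12}|\approx k_1(u_1)k_2(u_2)>0$. Fix a definable $u^0\in\cR$. In the new variables $\partial_2\Psi(u_1,u_2^0)/\Psi_{12}(u^0)$ and $\partial_1\Psi(u_1^0,u_2)$, the mixed derivative of $\Psi$ is
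\[
\frac{\Psi_{12}(u_1,u_2)\,\Psi_{12}(u_1^0,u_2^0)}{\Psi_{12}(u_1,u_2^0)\,\Psi_{12}(u_1^0,u_2)}\approx1.\qedhere
\]
\end{proof}

Lemma~\ref{L:sep} remains valid in the new variables. The set $\Omega$ is fixed from now on.

\section{Regularity of the spacing}\label{S:reg}

\subsection{Steps and walks}
Order the points of $\Omega$ on each $j$-curve by $u_j$. A \emph{level} for the index $j$ is a rational $\theta\in(0,a_j)$. For a copy $z$, consider the two points of $\Omega\cap\ell_j(z)$ that are $\lceil\xi^\theta\rceil$ places to its left and to its right. They exist, by \eqref{E:standing}. Let $\rho_j(z,\theta)$ be the smaller of their distances from $z$, measured by $u_j$.

For any parameter $v$,
\begin{equation}\label{E:pin}
|u_j(z)-v|<\rho_j(z,\theta)\quad\Longrightarrow\quad\delta(z/\ell_j(z),v)\le\theta,
\end{equation}
since $z$ is then within $\lceil\xi^\theta\rceil+1$ places of $v$. Also, if copies $z,z'$ on one $j$-curve are at most $\lceil\xi^\theta\rceil$ places apart, then
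\begin{equation}\label{E:near}
\rho_j(z,\phi)\le\rho_j(z',\phi')+|u_j(z)-u_j(z')|\qquad(\theta\le\phi<\phi').
\end{equation}

\begin{lemma}\label{L:step}
For each level $\theta$ there are copies $z,z'$, independent over a block of at most $\lceil\xi^\theta\rceil$ consecutive points of a $j$-curve, such that $\delta(z'/z)=\theta$ and
\[
\rho_j(z,\theta^-)\ll|u_j(z')-u_j(z)|\lesssim\rho_j(z',\theta)\qquad\text{for all }\theta^-<\theta.
\]
\end{lemma}

\begin{proof}
Cut $\Omega\cap\ell_j$ into blocks of $\lceil\xi^\theta\rceil$ points, the last possibly shorter. By \eqref{E:standing}, $x$ has dimension $\theta$ over its block. Take $x$ and an independent copy over this block, and let $d$ be the distance between them. Each has dimension $\theta$ over the other, so \eqref{E:pin} gives $d\ge\rho_j(\cdot,\theta^-)$ at both points for all $\theta^-<\theta$.

The minimum defining $\rho_j(\cdot,\theta)$ is attained on the same side for all copies. So $d\le\rho_j(\cdot,\theta)$ at one of the two points. If $d\gg\rho_j(\cdot,\theta^-)$ at both points for all $\theta^-<\theta$, call that one $z'$.

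Otherwise, let $z'$ be a point with $d\lesssim\rho_j(z',\theta^-)$ for some $\theta^-<\theta$, and let $z$ be the other. Suppose the first inequality of the lemma failed. After increasing $\theta^-$, we would have $d\approx\rho_j(z,\theta^-)\approx\rho_j(z',\theta^-)$. Then \eqref{E:pin} would apply to $z'$ with $v=u_j(z)+q\rho_j(z,\theta^-)$ for some standard rational $q$. This would give $\delta(z'/z)\le\theta^-$, a contradiction.
\end{proof}

We call a copy of this pair a \emph{$j$-step of level $\theta$}. Define the additive group
\[
\cO_j(z,\phi):=\{t:|t|\lesssim\rho_j(z,\phi')\text{ for every level }\phi'>\phi\}.
\]
By \eqref{E:near}, a $j$-step of level $\theta\le\phi$ satisfies
\begin{equation}\label{E:mono}
u_j(z')-u_j(z)\in\cO_j(z',\phi),\qquad\cO_j(z,\phi)\subset\cO_j(z',\phi).
\end{equation}

Given finitely many pairs of copies, we can form a \emph{walk} $z_0,z_1,\dots,z_m$, in which $(z_{k-1},z_k)$ is a copy of the $k$-th pair and $z_k$ is independent of the earlier points over $z_{k-1}$. Since $\delta(z_k/z_{k-1})=\delta(z_{k-1}/z_k)$, the chain rule gives
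\begin{equation}\label{E:walk}
\sum_{k=1}^m\bigl[\delta(z_{k-1}/z_k)-\delta(z_{k-1}/z_k,z_0)\bigr]=\delta(z_m/z_0)\le f(a).
\end{equation}
We call the $k$-th summand, which is nonnegative, the \emph{gain} of the $k$-th move.

\subsection{Comparing the two spacings}
We first show that the spacing in one direction hardly changes along the other.

\begin{lemma}\label{L:compat}
If copies $z,z'$ lie on one $j'$-curve and $\theta<\theta'$, then $\rho_j(z,\theta)\lesssim\rho_j(z',\theta')$. In particular, $\cO_j(z,\phi)=\cO_j(z',\phi)$ for all $\phi$.
\end{lemma}

\begin{proof}
Suppose that $\rho_j(z',\theta')\ll\rho_j(z,\theta)$, and fix a level $\phi\in(\theta,\theta')$. Form a walk in which copies of $(z',z)$ alternate with $j$-steps of level $\phi$. We claim that $u_j(y)-u_j(z_0)\in\cO_j(y,\phi)$ at each point $y$ of the walk. The $j$-steps preserve this, by \eqref{E:mono}. A move $(y,y^*)$ of the other kind leaves $u_j$ unchanged, so
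\[
|u_j(y^*)-u_j(z_0)|\lesssim\rho_j(y,\theta')\ll\rho_j(y^*,\theta).
\]
This proves the claim. By \eqref{E:pin}, it also shows that the $j$-step starting at $y^*$ has gain at least $\phi-\theta$. A long walk now violates \eqref{E:walk}.
\end{proof}

For an interval $I=[\theta,\theta']$ whose endpoints are levels, define its \emph{span}
\[
\lambda_j(I):=\log\bigl(\rho_j(x,\theta')/\rho_j(x,\theta)\bigr).
\]
The next lemma is where noncommutativity first enters. It says that one range of scales on the $2$-curves can be counted afresh for each sufficiently long range of scales on the $1$-curves.

\begin{lemma}\label{L:reuse}
Let $I_1,\dots,I_m$ be disjoint closed intervals of levels for the index $1$. Let $\phi_k\le\phi$ be levels for the index $2$ with $\lambda_2([\phi_k,\phi])\le\lambda_1(I_k)+O(1)$. Then $\sum_k(\phi-\phi_k)\le f(a)$. The same holds with the indices exchanged.
\end{lemma}

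\begin{proof}
Write $I_k=[\theta_k,\theta_k']$, in increasing order, and fix a level $\phi^-<\phi$. Form a walk with $m$ stages. Stage $k$ is a $1$-step $(z,z')$, of level just above $\theta_k'$ and below $\theta_{k+1}$, followed by a $2$-step $(z',z'')$ of level $\phi^-$.

Let $u^0:=u(z_0)$. Add to $\zeta_j$ a function of $u_{j'}$, so that the resulting functions $Z_1,Z_2$ vanish at $z_0$ and \eqref{E:Psi} becomes
\[
Z_2-Z_1=\widetilde\Psi(u):=\int_{u_1^0}^{u_1}\int_{u_2^0}^{u_2}\Psi_{12}.
\]
A $j$-step leaves $Z_j$ unchanged.

Consider stage $k$, and put $r_1:=\rho_1(z,\theta_k)$ and $r_2:=\rho_2(z,\phi)$. By \eqref{E:mono} and Lemma~\ref{L:compat}, all points of the walk up to $z$ satisfy $|u_j-u_j^0|\lesssim r_j$. So $|\widetilde\Psi|\lesssim r_1r_2$ at these points, and by induction $|Z_1|,|Z_2|\lesssim r_1r_2$ there as well. Since $Z_1(z')=Z_1(z)$, while $Z_2$ and $u_1$ agree at $z'$ and $z''$,
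\[
\widetilde\Psi\bigl(u_1(z''),u_2(z')\bigr)=Z_2(z'')+O(r_1r_2).
\]
The derivative of the left side in its second argument has constant sign and, by Lemma~\ref{L:step}, has size $\approx|u_1(z')-u_1^0|\gg\rho_1(z,\theta_k')$.

Let $v\in u_2(\Omega)$ minimize $|\widetilde\Psi(u_1(z''),v)-Z_2(z'')|$. This $v$ is definable from $z_0$ and $z''$. For every level $\phi_k^+>\phi_k$, the hypothesis and Lemma~\ref{L:compat} give
\[
|u_2(z')-v|\ll\frac{\rho_1(z,\theta_k)\,\rho_2(z,\phi)}{\rho_1(z,\theta_k')}\lesssim\rho_2(z,\phi_k)\lesssim\rho_2(z',\phi_k^+).
\]
By \eqref{E:pin}, the $2$-step has gain at least $\phi^--\phi_k$. Apply \eqref{E:walk} and let $\phi^-\to\phi$.
\end{proof}

\begin{lemma}\label{L:lip}
There are an infinite power of two $\Lambda$, definable from $x$, and a standard $c_0>0$ such that the following hold for $j=1,2$.
\begin{itemize}
\item[(i)] $\lambda_j(I)\ge c_0|I|\Lambda$ for every interval of levels $I$.
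\item[(ii)] There is $\theta_j^0<a_j$ such that $\lambda_j(I)<\Lambda$ whenever $I\subset(\theta_j^0,a_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, $C$ and $c$ denote positive constants depending only on $a$ and $f(a)$. For large $i$, let $m_i$ be the least span of a dyadic interval of levels of length $2^{-i}$, for either index. Then $m_i\ge2m_{i+1}$. Each $m_i$ is infinite, since an interval of bounded span could be used arbitrarily often in Lemma~\ref{L:reuse}. We claim that
\begin{equation}\label{E:few}
\text{for either index, at most $C2^i$ nonoverlapping intervals have span $\ge m_i$.}
\end{equation}
By taking alternate intervals, it suffices to consider disjoint ones. Suppose that $m_i$ is attained for the index $2$. Lemma~\ref{L:reuse} gives \eqref{E:few} for the index $1$. Hence some interval for that index has length at least $c2^{-i}$ and span less than $m_i$. The lemma with the indices exchanged then gives \eqref{E:few} for the index $2$.

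It suffices to find $i_0$ and a standard $K$ with $2^im_i\ge m_{i_0}/K$ for all $i\ge i_0$. Indeed, we then round $m_{i_0}$ down to a power of two to get $\Lambda$. Part (i) follows by dyadic subdivision, and (ii) follows from \eqref{E:few}. So suppose instead that
\begin{equation}\label{E:singular}
\text{for all large $i$ and all $K$, there is $i'>i$ with $2^{i'}m_{i'}\le2^im_i/K$.}
\end{equation}

Take $i,K,i'$ as in \eqref{E:singular}, and a much larger $i''$. For the index $1$, call a dyadic interval of length $2^{-i''}$ \emph{heavy} if its span is at least $m_{i'}$, and \emph{light} otherwise. By \eqref{E:few}, the heavy intervals have total length at most $C2^{i'-i''}$, which is as small as we wish. Group consecutive light intervals, skipping the heavy ones, into batches of total span between $m_{i'}$ and $2m_{i'}$. By \eqref{E:few} again, the light intervals have total span at most $C2^{i'}m_{i'}\le C2^im_i/K$. Every dyadic interval of length $2^{-i}$ has span at least $m_i$. So if $K$ is large enough, at least three quarters of them are \emph{good}, meaning that their heavy subintervals have total span at least $m_i/2$.

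Repeat this construction $M$ times, each time with $i$ larger than the previous $i''$. In each round keep only the good intervals that do not overlap earlier heavy intervals. By choosing each $i''$ large, we keep at least $c2^i$ of them. Their heavy subintervals, over all rounds, form a finite nonoverlapping family $\mathcal H$.

Now take a uniform grid of levels for the index $2$, with many more points than $\#\mathcal H$, and much finer than all the lengths above. Let $\cE(t)$ be the proportion of pairs $\phi,\phi'$ in the grid for which $\log\rho_2(x,\phi)$ and $\log\rho_2(x,\phi')$ differ by at most $t$. Averaging Lemma~\ref{L:reuse} over $\phi$ gives
\begin{equation}\label{E:energy}
\sum_{I\in\mathcal H}\cE(\lambda_1(I))\le C.
\end{equation}
Up to absolute constants, $\cE(t)$ is the sum of the squares of the proportions of the numbers $\log\rho_2(x,\phi)$ in the intervals $[kt,(k+1)t)$. By Cauchy--Schwarz and \eqref{E:few}, therefore,
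\[
\cE(t)\ge c\min\{1,t/m_i\}\,\cE(m_i),\qquad\cE(m_i)\ge c2^{-i}.
\]
So each good interval that we kept contributes at least $c2^{-i}$ to \eqref{E:energy}, and each round contributes at least $c$. This is impossible for large $M$.
\end{proof}

\subsection{Fixing the scales}
So far the scales depend on the point $x$. We now put them in the base.

\begin{proposition}\label{P:reg}
There is a standard $\tau\in(0,\frac12)$ with the following property. For every $\eps>0$, we can enlarge the base and multiply $u_1,u_2$ by constants so that the base contains an infinite $\Lambda$ and numbers $R_1,R_2>0$ as follows. For rational $\sigma\ge0$, let $[u_j]_\sigma$ be the interval containing $u_j(x)$ in a grid of spacing $R_je^{-\sigma\Lambda}$.
\begin{itemize}
\item[(a)] The function $P_j(\sigma):=\delta(x/\ell_j,[u_j]_\sigma)$ is nonincreasing and Lipschitz. Moreover, $P_j(0)\ge a_j-\eps$, and $P_j(\sigma)<(1-2\tau)a_j$ for large $\sigma$.
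\item[(b)] The intervals $[u_j]_0$ are in the base. For some standard $c>0$, the rectangle $\{|u_i-u_i(x)|\le R_ie^{c\Lambda},\ i=1,2\}$ lies in $\cR$, and $X_ju_j=1+O(e^{-c\Lambda})$ on it.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\Lambda=\Lambda(x)$ from Lemma~\ref{L:lip}. Let $x'$ be a copy on $\ell_{j'}$. By Lemma~\ref{L:compat}, the span at $x'$ of a fixed interval in $(\theta_j^0,a_j)$ exceeds the span at $x$ of a slightly larger interval by at most $O(1)$. So (i) and (ii) give $\Lambda(x')\lesssim\Lambda(x)$, and the reverse holds by symmetry. Hence $\Lambda$ is free, and we add it to the base.

Fix a level $\theta_j\in(\theta_j^0,a_j)$ and put $o_j(x):=\lfloor\Lambda^{-1}\log\rho_j(x,\theta_j)\rfloor$. By Lemma~\ref{L:compat} and (ii), $\ell_{j'}$ determines $o_j$. Next, let $(z,z')$ be a $j$-step of level $\theta>\theta_j^0$, and let $\theta<\phi<\phi'$. By (i), the step has length $\ll\rho_j(z',\phi)$. Applying \eqref{E:near} in both directions gives $\rho_j(z,\phi)\lesssim\rho_j(z',\phi')$ and $\rho_j(z',\phi)\lesssim\rho_j(z,\phi')$. By (ii), $o_j(z)-o_j(z')=O(1)$. So the block in Lemma~\ref{L:step} determines $o_j$, whence $\delta(o_j/\ell_j)\le a_j-\theta$. Letting $\theta\to a_j$, we see that $o_j$ is free. Add $o_1,o_2$ to the base, and choose $\tau$ with $(1-2\tau)a_j>\theta_j$ for both $j$.

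The function $\st(\Lambda^{-1}\log\rho_j(x,\theta))$, normalized by subtracting $o_j$ before taking standard parts, is bounded and strictly increasing for $\theta>\theta_j^0$. So we can choose rationals $q_j$ and $c>0$ such that $R_j:=e^{(o_j+q_j)\Lambda}$ satisfies
\begin{equation}\label{E:R}
\rho_j(x,\theta')\le R_j,\qquad R_je^{3c\Lambda}\le\rho_j(x,\theta'')
\end{equation}
for some levels $a_j-\eps<\theta'<\theta''$.

Let $r=R_je^{-\sigma\Lambda}$. If $r<\rho_j(x,\theta)$, then $P_j(\sigma)\le\theta$ by \eqref{E:pin}. If $r\ge\rho_j(x,\theta)$, then $[u_j]_\sigma$ and its two neighbors contain at least $\xi^\theta$ points of $\Omega\cap\ell_j$. Only $\xi^{a_j-\theta+o(1)}$ grid intervals have this property, so $P_j(\sigma)\ge\theta$. Together with (i) and \eqref{E:R}, these two facts prove (a), with Lipschitz constant $1/c_0$.

For (b), regard $g_j:=X_ju_j\ne0$ as a semialgebraic function on $\cR$, and restrict it to the line through $u(x)$ in the $u_i$ direction. By the preparation theorem, this line splits into boundedly many intervals on which $|g_j|\approx k|u_i-\psi|^q$ and $\partial_i\log|g_j|$ is monotone and of constant sign. We include $\psi$ among the endpoints. The endpoints are definable from $\ell_i$, so by \eqref{E:pin} they are at distance at least $d:=\rho_i(x,\theta'')$ from $u_i(x)$. Within distance $d/2$ of $u_i(x)$, the function $\log|g_j|$ varies by $O(1)$. By monotonicity, its derivative at $u(x)$ is $O(1/d)$. Hence
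\[
\bigl|\partial_i\log|g_j|\bigr|\le R_i^{-1}e^{-2c\Lambda}\qquad(i,j=1,2)
\]
at $u(x)$. By Lemma~\ref{L:sep}(b), these bounds hold on a subrectangle of $\cR$ with free endpoints. By \eqref{E:pin} and \eqref{E:R}, that rectangle contains the one in (b). So on the latter, $g_j$ is constant up to a factor $1+O(e^{-c\Lambda})$.

Finally, add $[u_1]_0$ and $[u_2]_0$ to the base. This does not change $P_1$ or $P_2$ on $\sigma\ge0$. Divide $u_j$ by the value of $g_j$ at the center of $[u_1]_0\times[u_2]_0$, and rescale $R_j$ and the grids accordingly.
\end{proof}

\section{Counting balls}\label{S:balls}

\subsection{The balls}
Give $G$ exponential coordinates for a basis of brackets, and let $U$ be the unit cube. For $r=(r_1,r_2)$, let $D_r$ be the automorphism multiplying $X_j$ by $r_j$, and put $B(z,r):=z\,D_r(U)$. A bounded subset of $G$ is covered by boundedly many left translates of any fixed neighborhood of the identity. Hence $|z\,D_r(CU)|\lesssim_C|B(z,r)|$, uniformly in $z$ and $r$. We need the following form of the volume formula of \cite{NSW}.

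\begin{lemma}\label{L:vol}
Uniformly in $z$ and $r$, we have $|B(z,r)|\approx\max_{\mathbf w}|\Delta_{\mathbf w}(z)|\,r^{\deg\mathbf w}$. Also, for each constant $C$ and each measurable $B'\subset\R^n$,
\begin{equation}\label{E:double}
\bigl|\{g\in CU:z\,D_r(g)\in B'\}\bigr|\lesssim_C|B'|/|B(z,r)|.
\end{equation}
\end{lemma}

\begin{proof}
Composing the action with $D_r$, we may take $r=(1,1)$, provided our constants are uniform over transitive measure-preserving actions of $G$. For any $C'$,
\begin{equation}\label{E:fubini}
\int\bigl|\{g\in C'U:z'g\in B'\}\bigr|\,dz'=|C'U|\,|B'|.
\end{equation}
If $C'$ is large and $z'\in zU$, the set in the integrand contains a left translate of the set in \eqref{E:double}. This proves \eqref{E:double}.

Now take $B'=z(tU)$ with $t$ small. The stabilizer of $z$ is a linear subspace of codimension $n$ in our coordinates. So the integrand in \eqref{E:fubini} is $\lesssim t^n$ everywhere, is $\gtrsim t^n$ on $zU$, and vanishes outside $z(C''U)$ for some constant $C''$. Therefore $|zU|\approx t^{-n}|z(tU)|$. As $t\to0$, the right side becomes comparable to the largest $|\Delta_{\mathbf w}(z)|$.
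\end{proof}

Fix the data of Proposition~\ref{P:reg}. For rational $\sigma=(\sigma_1,\sigma_2)$ with $\sigma_j\ge0$, put $r(\sigma):=(R_1e^{-\sigma_1\Lambda},R_2e^{-\sigma_2\Lambda})$. Choose definably a maximal subset of $\Omega$ none of whose points lies in the $r(\sigma)$-ball about another. Assign each $z\in\Omega$ definably to a point $\kappa_\sigma(z)$ of this subset whose ball contains $z$. Any set $z\,D_{r(\sigma)}(CU)$ contains boundedly many of these centers. Write $\kappa_\sigma:=\kappa_\sigma(x)$. If $\sigma'\ge\sigma$ coordinatewise, then $\kappa_{\sigma'}$ determines $\kappa_\sigma$.

Every bounded $g\in G$ is a product of boundedly many factors $\exp(tX_i)$ with $t$ bounded. So Proposition~\ref{P:reg}(b) gives, for each copy $z$ and $r=r(\sigma)$,
\begin{equation}\label{E:linear}
u_j(z\,D_r(g))-u_j(z)=r_j\bigl(g_j+O(e^{-c\Lambda})\bigr),
\end{equation}
where $g_j$ is the $X_j$-coordinate of $g$. Likewise, the flow time between two copies on one $j$-curve is comparable to their difference in $u_j$. Thus $\kappa_\sigma$ determines $[u_j]_{\sigma_j}$, and the converse holds over $\ell_j$. It follows that
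\begin{equation}\label{E:profile}
\delta(x/\ell_j,\kappa_\sigma)=P_j(\sigma_j).
\end{equation}

Define
\[
H(\sigma):=\delta(x/\kappa_\sigma),\qquad V(\sigma):=\st\Bigl(\Lambda^{-1}\log\frac{|B(x,r(0))|}{|B(x,r(\sigma))|}\Bigr).
\]
The function $H$ is nonincreasing in each variable. By Lemma~\ref{L:vol}, $V$ is the minimum of finitely many affine functions whose gradients lie in $\cD$.

\subsection{The gain at one scale}
The next lemma lets us use the volume of a set even though our points do not fill it.

\begin{lemma}\label{L:slice}
Let $S$ be a bounded semialgebraic set with $|S|\lesssim e^{-\nu\Lambda}$, and let $y=(y_1,\dots,y_m)\in S$. Let $\omega\ge\nu$ be a positive rational and $\eps'>0$. Then there are rationals $\gamma_k\in[0,\omega]$, with sum at least $\nu-m\eps'$, such that $y_k$ is within $O(e^{-\gamma_k\Lambda})$ of a number definable from $S,y_1,\dots,y_{k-1}$.
\end{lemma}

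\begin{proof}
We induct on $m$. The case $m=0$ is trivial, as then $\nu\le0$. The fiber of $S$ over $(y_1,\dots,y_{m-1})$ is a union of boundedly many intervals, whose endpoints are definable. Let $l$ be the length of the one containing $y_m$. If $l\le e^{-\omega\Lambda}$, take $\gamma_m=\omega$ and all other $\gamma_k=0$. Otherwise choose $\gamma_m\in[0,\omega]$ with $l\lesssim e^{-\gamma_m\Lambda}$ and $l\ge e^{-(\gamma_m+\eps')\Lambda}$; we may assume $\eps'$ rational. The points whose fiber contains an interval of the latter length form a semialgebraic set of measure $\lesssim e^{-(\nu-\gamma_m-\eps')\Lambda}$. Apply the inductive hypothesis to that set.
\end{proof}

Let $\be_1,\be_2$ be the coordinate vectors of the $\sigma$-plane, and put
\[
\Xi(\sigma,\omega):=\delta([u_2]_{\sigma_2+\omega}/\kappa_\sigma),\qquad E(\sigma,\omega):=\Xi(\sigma,\omega)-\Xi(\sigma+\omega\be_1,\omega)\ge0.
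\]
When $E$ is small, the thin tubes around the $2$-curves in one ball all carry nearly the same distribution of $u_2$.

\begin{proposition}\label{P:local}
Let $\eta>0$ be rational, with $\omega:=nN\eta\le c$. Suppose that $\mu_1,\mu_2,\beta>0$ satisfy $E(\sigma,\omega)\le\beta$ and
\[
P_j(\sigma_j)-P_j(\sigma_j+\gamma)\ge\mu_j\gamma-\beta\qquad(0\le\gamma\le\omega,\ j=1,2).
\]
Then, with $C$ depending only on $n$ and $N$,
\[
H(\sigma)-H(\sigma+\eta\be_1)\ge\mu_1\bigl(V(\sigma+\eta\be_1)-V(\sigma)\bigr)-C(1+\mu_1/\mu_2)\beta.
\]
\end{proposition}

\begin{proof}
Put $\nu:=V(\sigma+\eta\be_1)-V(\sigma)\le\omega$ and $\mu:=\min(\mu_1,\mu_2)$. We may assume that $\beta/\mu$ is a small multiple of $\omega$, since otherwise the conclusion is trivial. Write
\[
r:=r(\sigma),\quad r':=r(\sigma+\eta\be_1),\quad\kappa':=\kappa_{\sigma+\eta\be_1},\quad T:=\kappa_{\sigma+\omega\be_1},
\]
and add $\kappa_\sigma$ to the base for the duration of the proof.

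\emph{A Jacobian.} For $t,s\in\R^m$, let
\[
g(t,s):=\exp(t_1X_1)\exp(s_1X_2)\cdots\exp(t_mX_1)\exp(s_mX_2).
\]
Moving the factors $\exp(s_kX_2)$ to the right expresses $g(t,s)$ as a product of conjugates of the $\exp(t_kX_1)$, followed by an element of $\exp(\R X_2)$. Finitely many of these conjugates of $X_1$ generate the ideal containing $X_1$, which has codimension one. By Chow's theorem, we can therefore fix $m$ and $\dim G-1$ of the variables $t_k$ with the following property: the Jacobian $J(t,s)$ of $g(t,s)\exp(s'X_2)$, with respect to these variables and $s'$, is a nonzero polynomial. It does not depend on $s'$.

\emph{A walk.} Start from $z_0=x$. Let $z_k'$ be a copy of $z_{k-1}$ over $\ell_1(z_{k-1})$, and let $z_k$ be a copy of $z_k'$ over $T(z_k')$. Choose each to be independent of all earlier points over the curve or center in question. Let $v_k$ be the left endpoint of $[u_2(z_k)]_{\sigma_2+\omega}$, and define bounded numbers $t_k,s_k$ by
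\[
z_k'=z_{k-1}\exp(r_1t_kX_1),\qquad s_k=(v_k-v_{k-1})/r_2.
\]
Every basis bracket other than $X_2$ involves $X_1$. So by \eqref{E:linear}, $z_k=z_k'D_r(g_k)$ with $g_k$ within $O(e^{-\omega\Lambda})$ of $\exp(s_kX_2)$. Multiplying these relations and using $\omega\ge N\eta$, we find a constant $C_1$ such that
\begin{equation}\label{E:hit}
z_0\,D_r\bigl(g(t,s)\exp(s'X_2)\bigr)\in B':=\kappa'(z_m)\,D_{r'}(C_1U)\qquad\text{for all }|s'|\le1.
\end{equation}

Given a parameter $p$, the \emph{drop} of one of the points $z_k',z_k$ is the amount by which its dimension over the earlier points decreases when $p$ is adjoined. By the chain rule, the drops are nonnegative and add up to at most $\delta(p)$. For $0\le\gamma\le\omega$, we have two estimates.
\begin{itemize}
\item[(1)] If $t_k$ is within $O(e^{-\gamma\Lambda})$ of a number definable from $p$ and the points before $z_k'$, then $z_k'$ has drop at least $\mu_1\gamma-\beta$. Indeed, by \eqref{E:linear} and \eqref{E:profile}, its dimension falls from $P_1(\sigma_1)$ to at most $P_1(\sigma_1+\gamma)$.
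\item[(2)] If the same holds for $s_k$ and the points before $z_k$, then $z_k$ has drop at least $\mu_2\gamma-\beta$. Indeed, the drop is at least
\[
\delta([u_2]_{\sigma_2+\gamma}/T)\ge\delta([u_2]_{\sigma_2+\gamma}/T,\ell_2)=P_2(\sigma_2)-P_2(\sigma_2+\gamma).
\]
\end{itemize}

\emph{The Jacobian is not small.} In a bounded box, the set $\{|J|\le\lambda\}$ has measure $\lesssim\lambda^{c_J}$ for some $c_J>0$. Apply Lemma~\ref{L:slice} to such a set, with the variables ordered $t_1,s_1,t_2,s_2,\dots$ and with no parameter $p$. All drops are zero, so (1) and (2) force every $\gamma_k\le\beta/\mu$. Consequently,
\[
|J(t,s)|\ge J_0:=e^{-\nu_0\Lambda}
\]
for a rational $\nu_0\le C\beta/\mu$.

\emph{Conclusion.} Now take $p:=(\kappa'(z_m),v_1,\dots,v_m)$. Then $s$ and $B'$ are definable from $p$ and $z_0$. Let $S$ be the set of $\tilde t$, in a bounded box containing $t$, for which \eqref{E:hit} holds and $|J(\tilde t,s)|\ge J_0$. A polynomial map has boundedly many nondegenerate preimages of each point. So the change of variables formula and \eqref{E:double} give
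\[
|S|\lesssim J_0^{-1}\frac{|B'|}{|B(z_0,r)|}\approx J_0^{-1}\frac{|B(z_m,r')|}{|B(z_m,r)|}=e^{-(\nu-\nu_0+o(1))\Lambda}.
\]
By Lemma~\ref{L:slice} and (1), the drops of the points $z_k'$ add up to at least $\mu_1(\nu-\nu_0)-m\beta$. Since $p$ includes $v_k$, each $z_k$ has drop at least
\[
\delta([u_2]_{\sigma_2+\omega}/T)\ge\Xi(\sigma,\omega)-\beta.
\]
On the other hand,
\[
\delta(p)\le H(\sigma)-H(\sigma+\eta\be_1)+m\,\Xi(\sigma,\omega).
\]
Comparing the sum of the drops with $\delta(p)$, the terms $m\,\Xi(\sigma,\omega)$ cancel, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{T:growth}}\label{S:end}

The functions $P_j$ and $V$ extend continuously to real $\sigma$. The function $H$ is monotone in $\sigma$, and
\[
\Xi(\sigma,\omega)=H(\sigma)-\delta(x/\kappa_\sigma,[u_2]_{\sigma_2+\omega})
\]
is a difference of two monotone functions of $\sigma$. We redefine $H$ and $\Xi$ at all real $\sigma$ as their limits along rational points decreasing strictly to $\sigma$ in both coordinates. Proposition~\ref{P:local} passes to the limit.

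We first show that $E$ is usually negligible. The function $\Xi(\sigma,\omega)$ is nonincreasing in $\sigma_1$, and $\kappa_{\sigma+\omega\be_2}$ determines $[u_2]_{\sigma_2+\omega}$. Telescoping twice,
\[
\int_0^\infty\!\!\int_0^\infty E(\sigma,\omega)\,d\sigma_1\,d\sigma_2\le\omega\int_0^\infty\bigl(H(0,\sigma_2)-H(0,\sigma_2+\omega)\bigr)\,d\sigma_2\le\omega^2f(a).
\]
Hence $\sum_i2^iE(\sigma,nN2^{-i})$ is integrable, and for almost every $\sigma$ we have $E(\sigma,nN\eta)=o(\eta)$ as $\eta=2^{-i}\to0$.

A function on the plane that is monotone in each variable is differentiable almost everywhere \cite{CC}. Consider a point $\sigma$ at which the preceding estimate holds, $H$ and $V$ are differentiable, and both $\mu_j:=-P_j'(\sigma_j)$ exist and are positive. Proposition~\ref{P:local} applies there with $\beta=o(\eta)$. Everything is symmetric in the two indices. So at almost every $\sigma$ where both $\mu_j$ are positive,
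\begin{equation}\label{E:diff}
-\partial_jH(\sigma)\ge b_j\mu_j\quad(j=1,2),\qquad\text{where }b=\nabla V(\sigma)\in\cD.
\end{equation}

We now change variables to $\theta_j=P_j(\sigma_j)$. Take $\eps$ small compared with $\tau\min_ja_j$. For $(1-2\tau)a_j<\theta_j<a_j-\eps$, let $\sigma_j(\theta_j)$ be the least solution of $P_j(\sigma_j)=\theta_j$, and put $\widetilde H(\theta):=H(\sigma(\theta))$. Because $P_1,P_2$ are Lipschitz, null sets of $\sigma$ have null images, and so do the sets where some $P_j'$ vanishes. By \eqref{E:diff}, for almost every $\theta$ there is $b\in\cD$ with $\partial_j\widetilde H(\theta)\ge b_j$ for both $j$. Therefore
\[
a\cdot\nabla\widetilde H\ge\Phi(a)\quad\text{almost everywhere.}
\]
The function $\widetilde H$ is nondecreasing along lines parallel to $a$. By Fubini's theorem, there is thus a $\theta$ with $|\theta_j-a_j|\le2\eps$ such that
\[
\widetilde H(\theta)-\widetilde H(\theta-\tau a)\ge\tau\Phi(a).
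\]
We have $\widetilde H(\theta)\le f(a)$. By \eqref{E:any}, \eqref{E:profile}, and the continuity of $f$, we also have $\widetilde H(\theta-\tau a)\ge f(\theta-\tau a)$. Since $\tau$ does not depend on $\eps$, we may let $\eps\to0$ and use homogeneity to obtain
\[
f(a)\ge\tau\Phi(a)+f((1-\tau)a)=\tau\Phi(a)+(1-\tau)f(a).
\]
Hence $f(a)\ge\Phi(a)$. This proves Theorem~\ref{T:growth}, and with it Theorem~\ref{T:main}.\qed

\end{document}
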